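# Global transport control in a deterministic ratchet system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to prescribe the current of a periodically driven inertia ratchet by a delayed feedback whose force dies out. We add a position difference and an integral of the past force to the Pyragas signal, with explicit gains that depend only on the driving period and on bounds for the friction and the curvature of the potential. Whenever the unperturbed ratchet has a periodic orbit with the chosen rational mean velocity, this feedback locks every initial condition to that velocity. With a simple start-up stage, every initial condition also converges to an unperturbed periodic orbit, and the control force tends to zero and is integrable. The result is sharp: if no such orbit exists, no force that tends to zero can produce the chosen velocity.

## I. INTRODUCTION

A particle in an asymmetric periodic potential can be transported by a drive of zero mean [1]. When inertia matters, the motion may be chaotic, and the current reverses as the parameters change [2]. It is therefore natural to ask whether the current can be chosen at will.

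Persistent forces, such as a subharmonic drive [3] or an invasive delayed feedback [4], can change the current. Son *et al.* [5] obtained a desired current with a force that vanishes asymptotically. They stabilized unstable periodic orbits of the inertia ratchet by the extended delay feedback (EDF) [6,7]. Their numerical study also shows the limits of that method:

- A period-3 orbit with a Floquet multiplier above one cannot be stabilized.
- A period-4 orbit with multiplier near −862 is not stabilized for memory parameters $R\le0.8$.
- The two period-1 currents are stable only together with a confined orbit, so the resulting current depends on the initial condition.

The first obstacle is the odd-number limitation for driven systems [8]. It can be avoided with an unstable controller [9], and it fails for autonomous systems [10]. Time-periodic gains give general stabilization results [11,12], but these are local. Globally, delayed feedback can leave long chaotic transients and complicated basins [13], and one remedy is to wait until the chaotic motion comes near the target [14]. Control-based continuation finds unknown orbits by a local iteration on a reference signal [15]. Its adaptive versions have nonlinear convergence proofs [16,17], but their force vanishes when the reference is already an unperturbed solution. We know of no earlier noninvasive feedback that is proved to reach an unknown orbit with a prescribed current from every initial condition.

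In this paper, we construct such a feedback for the inertia ratchet. It needs no knowledge of the orbit, its multipliers, the shape of the potential, or the amplitude of the drive. It attains every rational current that any vanishing force can attain.

The main idea is to choose the memory kernel so that the controlled system preserves order. Several ingredients are known. We use comparison principles for monotone systems [18], the order on overdamped second-order equations [19], and the iteration of lower and upper solutions [20]. Integrals of the past input occur in predictor feedback [21], and our memory loop is unstable by itself, as in Ref. [9]. Monotonicity has been used in a different way to suppress Mackey–Glass chaos [22].

In Sec. II, we determine which currents are attainable. In Sec. III, we introduce the feedback and analyze the stability of periodic orbits. In Sec. IV, we prove global control of the current. Section V gives conclusions.

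## II. DETERMINISTIC RATCHET SYSTEM

We consider

$$\ddot x+b\dot x+V'(x)=f(t)+F(t),\tag{1}$$

where $b>0$, the drive $f$ is continuous with period $T$, and $F$ is the control force. The potential is $C^2$, has period one, and satisfies $|V''|\le c$. We fix $\beta>0$ with $\beta^2\ge c$.

Choose integers $n$ and $m\ge1$, and put $\tau=mT$ and $v=n/\tau$. An *$(n,m)$-orbit* is a solution of Eq. (1) with $F=0$ and $x(t+\tau)=x(t)+n$. Its mean velocity is $v$. We call it *nondegenerate* if 1 is not one of its Floquet multipliers over the time $\tau$.

In the moving frame $y=x-vt$, Eq. (1) becomes

$$\mathcal F[y]\equiv\ddot y+b\dot y+h(t,y)=F,\qquad h(t,y)=V'(y+vt)+bv-f(t).\tag{2}$$

The function $h$ has period $\tau$ in $t$ and period one in $y$, and $|\partial_yh|\le c$. The $(n,m)$-orbits are the $\tau$-periodic solutions of $\mathcal F[y]=0$. An integer translate of an orbit is again an orbit.

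We first recall the method of lower and upper solutions [20]. The Green function of $\beta^2-b\,d/dt-d^2/dt^2$ on the line is

$$G(t)=\frac{e^{-bt/2-\sigma|t|}}{2\sigma}>0,\qquad \sigma=\sqrt{\beta^2+b^2/4}.$$

The map $\mathcal Ty=G*(\beta^2y+h(\cdot,y))$ preserves order. It commutes with time shifts by $\tau$ and with the addition of integers. If $\dot y$ and $\ddot y$ are bounded, then

$$\mathcal Ty-y=G*\mathcal F[y].\tag{3}$$

Suppose that continuous $\tau$-periodic functions $Y\le Z$ satisfy $Y\le\mathcal TY$ and $\mathcal TZ\le Z$. Then the iterates $\mathcal T^iY$ increase and stay below $Z$. By dominated convergence their limit is a periodic fixed point of $\mathcal T$, and hence an $(n,m)$-orbit.

**Proposition 1.** *An $(n,m)$-orbit exists in each of the following cases.*

*(a) Some bounded force with $F(t)\to0$ produces a motion with $x(t)/t\to v$.*

*(b) Some unperturbed trajectory accumulates, with $x$ taken modulo one, on two periodic orbits with mean velocities $v_1<v<v_2$.*

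For unperturbed motions, results of this kind go back to Franks [23]. We give a direct proof.

*Proof.* In both cases $\dot y$ and $\ddot y$ are bounded, because $b>0$. We first find $t_j\to\infty$ and $\ell_j\to\infty$ such that

$$y(t)\le y(t_j)+|t-t_j|/j\qquad\text{for }|t-t_j|\le\ell_j.\tag{4}$$

In case (a), let $t_j$ maximize $y(t)-|t-s_j|/j$ over $t\ge0$. Since $y(t)=o(t)$, the maximum exists, and $t_j\ge j$ if $s_j$ is large enough. This gives Eq. (4) with $\ell_j=j$.

In case (b), $y$ rises by more than $j$ during a long visit to the faster orbit. It falls by more than $j$ during a later visit to the slower one. Let $t_j$ maximize $y$ between the start of the first visit and the end of the second. Its distance from both ends is at least $\ell_j=j/\sup|\dot y|$.

Now shift time by a multiple of $\tau$, and $y$ by an integer, so that $t_j\in[0,\tau)$ and $y(t_j)\in[0,1)$. By the Arzelà–Ascoli theorem and $F\to0$, a subsequence converges to an unperturbed solution $y^+\le1$ on the whole line, with bounded derivatives. The same argument with minima gives such a solution $y^-\ge0$.

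By Eq. (3), both are fixed points of $\mathcal T$. The functions

$$Y=\sup_{k\in\mathbb Z}y^+(\cdot+k\tau),\qquad Z=1+\inf_{k\in\mathbb Z}y^-(\cdot+k\tau)$$

are Lipschitz and $\tau$-periodic. They satisfy $Y\le Z$, $Y\le\mathcal TY$ and $\mathcal TZ\le Z$, so an orbit exists. ∎

Part (a) says that an $(n,m)$-orbit is necessary for any noninvasive control of the current $v$. Part (b) applies to a chaotic attractor with a dense trajectory. It supplies every rational velocity between those of two embedded periodic orbits.

## III. STABILITY ANALYSIS OF PERIODIC ORBITS

Define the delayed difference

$$\Delta(t)=x(t)-x(t-\tau)-n=y(t)-y(t-\tau).$$

The EDF of Ref. [5] can be written as $F(t)=-K\dot\Delta(t)+RF(t-\tau)$. We replace it by the *linear law*

$$F(t)=-K(\dot\Delta+\kappa\Delta)+(W*F)(t),\tag{5}$$

where

$$(W*F)(t)=\int_0^\tau W(s)F(t-s)\,ds,\qquad W(s)=K\frac{\sinh\beta s}{\sinh\beta\tau}.$$

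We also use the *one-sided law*

$$F(t)=-K(\dot\Delta+\kappa\Delta)+\max\{(W*F)(t),\,F(t-\tau)\}.\tag{6}$$

Both laws allow $F=0$ on every $(n,m)$-orbit. Throughout, the gains satisfy

$$\beta^2\ge c,\qquad\kappa\ge b+\beta\coth\beta\tau,\qquad K\ge4\kappa+\beta.\tag{7}$$

In particular $K\ge5\beta$, and

$$w\equiv\int_0^\tau W\,ds=\frac K\beta\tanh\frac{\beta\tau}2\ge\frac{4\cosh\beta\tau}{1+\cosh\beta\tau}\ge2.$$

We call $J_k=[k\tau,(k+1)\tau)$ the $k$th *lap*. On $J_0$ the force is zero, although the proofs allow any bounded continuous force there. On each later lap, Eq. (2) with either law is a Volterra system with a globally Lipschitz right-hand side. It has a unique solution, with $y\in C^1$ and $F$ continuous on each lap.

To expose the order structure, define for any function $y$

$$u[y]=\mathcal F[y]+K(\dot y+\kappa y),\qquad U[y](t)=K(\dot y+\kappa y)(t-\tau)+(W*\mathcal F[y])(t).$$

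Then

$$u[y]-U[y]=K(\dot\Delta+\kappa\Delta)+\mathcal F[y]-W*\mathcal F[y].\tag{8}$$

Along a solution we write $u$ and $U$. The linear law is $u(t)=U(t)$, and the one-sided law is $u(t)=\max\{U(t),u(t-\tau)\}$.

We integrate $W*(\ddot y+b\dot y)$ by parts, using $W(0)=0$, $W(\tau)=K$ and $W''=\beta^2W$. The delayed velocity cancels, and we obtain

$$U[y](t)=Ay(t)+By(t-\tau)+\int_0^\tau\Big\{\big[\beta^2W(s)+bW'(s)\big]y(t-s)+W(s)\,h\big(t-s,y(t-s)\big)\Big\}ds,\tag{9}$$

with $A=K\beta/\sinh\beta\tau>0$ and $B=K(\kappa-b-\beta\coth\beta\tau)\ge0$.

Let $z=y_1-y_2$ be the difference of two functions. Write $h(t,y_1)-h(t,y_2)=q(t)z$ with $|q|\le c$. By Eq. (9),

$$U[y_1]-U[y_2]=\mathcal Lz\equiv Az(t)+Bz(t-\tau)+\int_0^\tau\big\{[\beta^2+q(t-s)]W(s)+bW'(s)\big\}z(t-s)\,ds.$$

All weights in $\mathcal L$ are nonnegative, and their total is at most $\Lambda=K\kappa+cw$. Thus, with $z^+=\max(z,0)$,

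$$\mathcal Lz(t)\le\Lambda\max_{[t-\tau,t]}z^+.\tag{10}$$

Put $\gamma=(K+b)/2$, $p=z+\dot z/\gamma$ and $e=u[y_1]-u[y_2]$. The definition of $u$ gives

$$\dot z=\gamma(p-z),\qquad\dot p=-\gamma p+\frac{\alpha z+e}{\gamma},\qquad\alpha(t)=\gamma^2-K\kappa-q(t).\tag{11}$$

By Eq. (7), $\gamma^2-K\kappa\ge K\beta/4>c$ and $K\kappa>c$. Hence $0\le\alpha\le\theta^2\gamma^2$, where $\theta\in(0,1)$ is defined by $\theta^2\gamma^2=\gamma^2-K\kappa+c$. Since $w\le K/\beta$, we also have

$$\theta^2\gamma^2+\Lambda=\gamma^2+c(1+w)\le\gamma(\gamma+3\beta).\tag{12}$$

**Lemma.** *Let $(z,p,e)$ satisfy Eq. (11) on $[t_0,t_1]$.*

*(i) Let $\rho\ge0$. Suppose that $z\le\rho$ on $[t_0-\tau,t_0]$, that $p(t_0)\le\rho$, and that $e(t)\le\Lambda\max_{[t-\tau,t]}z^+$ on $[t_0,t_1]$. Then $z,p\le\rho e^{3\beta(t-t_0)}$ on $[t_0,t_1]$.*

*(ii) The quantity $N=|p|+\theta|z|$ satisfies $\dot N\le-\gamma(1-\theta)N+|e|/\gamma$ almost everywhere.*

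*Proof.* (i) Take $\rho'>\rho$ and $E(t)=\rho'e^{3\beta(t-t_0)}$. As long as $z,p\le E$, Eqs. (11) and (12) give

$$\frac d{dt}(z-E)\le-\gamma(z-E),\qquad\frac d{dt}(p-E)\le-\gamma(p-E).$$

Both differences start negative, so neither reaches zero. Now let $\rho'\to\rho$.

(ii) Add the inequalities $d|p|/dt\le-\gamma|p|+\theta^2\gamma|z|+|e|/\gamma$ and $\theta\,d|z|/dt\le\theta\gamma(|p|-|z|)$. ∎

For $\rho=0$, part (i) is a comparison principle: under the linear law, motions that are ordered in $y$ and $y+\dot y/\gamma$ remain ordered.

We now identify orbits that the linear law stabilizes. For an $(n,m)$-orbit $y_*$, consider

$$L=\frac{d^2}{dt^2}+b\frac d{dt}+\partial_yh(t,y_*)$$

on $\tau$-periodic functions. By the Krein–Rutman theorem, $L$ has a real eigenvalue $\lambda_0$ with a positive eigenfunction $\psi$. We call the orbit *untwisted* if $\lambda_0<0$. In that case $L\varphi=-1$ has a positive periodic solution, by the maximum principle applied to $\varphi/\psi$ and the Fredholm alternative.

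**Proposition 2.**

*(a) An untwisted orbit has exactly one Floquet multiplier larger than one.*

*(b) Every untwisted orbit is locally exponentially stable under the linear law, however large this multiplier is.*

*(c) If $(n,m)$-orbits exist and all are nondegenerate, at least one is untwisted.*

Parts (a) and (c) are familiar from the theory of lower and upper solutions [20,24]. By (a), these are orbits that the EDF cannot stabilize [8].

*Proof.* (a) Substituting $\varphi\xi$ in the variational equation gives

$$\frac d{dt}\big(e^{bt}\varphi^2\dot\xi\big)=e^{bt}\varphi\,\xi.$$

The monodromy matrix for $(\xi,\dot\xi)$ therefore has positive entries, and its first diagonal entry exceeds one. Its Perron eigenvalue then exceeds one, while its determinant is $e^{-b\tau}<1$.

(b) Let $Y_\pm=y_*\pm\varepsilon e^{-\nu t}\varphi$, with $\varepsilon>0$ and $\nu\ge0$ small. Uniformly for $t\ge0$,

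$$\mathcal F[Y_\pm]=\pm\varepsilon e^{-\nu t}\big[-1+O(\nu)+o(1)\big],$$

where $o(1)\to0$ as $\varepsilon\to0$. The first term on the right of Eq. (8) is $O(\nu)\varepsilon e^{-\nu t}$. Since $w\ge2$, Eq. (8) gives

$$\pm\big(u[Y_\pm]-U[Y_\pm]\big)=\varepsilon e^{-\nu t}\big[w-1+O(\nu)+o(1)\big]\ge\tfrac12\varepsilon e^{-\nu t}.\tag{13}$$

Next, $\varphi+\dot\varphi/\gamma$ is positive. Indeed, $z=\varphi$ solves Eq. (11) with $q=\partial_yh(t,y_*)$ and $e=\mathcal L\varphi+w-1>0$. So the periodic function $p=\varphi+\dot\varphi/\gamma$ satisfies $\dot p+\gamma p>0$.

Fix a small $\nu>0$. Any motion that is $C^1$-close to $y_*$ on $J_0$ then lies between $Y_-$ and $Y_+$ there, both in $y$ and in $y+\dot y/\gamma$. For $z=y-Y_+$ and for $z=Y_--y$, Eq. (13) gives $e\le\mathcal Lz$. By the Lemma, the motion stays between the barriers. Hence $y-y_*$, its derivative, and $F$ are $O(\varepsilon e^{-\nu t})$.

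(c) Nondegeneracy excludes $\lambda_0=0$. Suppose that an orbit $y_1$ has $\lambda_0>0$, with eigenfunction $\psi_1$. For small $\varepsilon$, the function $Y=y_1+\varepsilon\psi_1$ has $\mathcal F[Y]>0$, so $Y<\mathcal TY$. Its iterates increase, below $y_1+1$, to an orbit $y_2>Y$.

If $y_2$ also had $\lambda_0>0$, then $Z=y_2-\varepsilon'\psi_2$ would satisfy $Y\le Z$ and $\mathcal TZ\le Z$ for small $\varepsilon'>0$. This would force $y_2\le Z$, which is false. So $y_2$ is untwisted. ∎

## IV. CONTROL OF TRANSPORT PROPERTIES

The linear law alone already makes the current independent of the initial condition.

**Theorem 1.** *Suppose that an $(n,m)$-orbit exists. Under the linear law, $x(t)-vt$ and $F(t)$ are bounded for every initial condition. In particular, the mean velocity is exactly $v$.*

*If an untwisted orbit exists, there is $\eta_0>0$, independent of the initial condition, such that this remains true when any unknown force $|\eta(t)|\le\eta_0$ is added to Eq. (1).*

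*Proof.* Let $y_*$ be an orbit. By Eq. (8), each integer translate of $y_*$ satisfies $u=U$. For a large integer $j$, both $z=y-y_*-j$ and $z=y_*-j-y$ satisfy $z\le0$ on $[0,\tau]$ and $p(\tau)\le0$. Since $e=\mathcal Lz$, the Lemma gives $z,p\le0$ for all later times. Thus $y$ and $\dot y$ are bounded. By Eq. (9), so are $u=U$ and $F$.

With the added force, $\mathcal F[y]=F+\eta$, and Eq. (8) gives $u-U=\eta-W*\eta$. Take $\nu=0$ in Eq. (13) and $\eta_0=\varepsilon/[2(1+w)]$. Then $e\le\mathcal Lz$ for $z=y-Y_+-j$ and for $z=Y_--j-y$, and the same comparison applies. ∎

Theorem 1 does not say that $F\to0$. To obtain this from every initial condition, we add a start-up stage. On a lap $J_k$ run with the one-sided law, the controller records

$$I_k=\int_{J_k}r\,dt,\qquad\rho_k=\sup_{J_k}\big(|\Delta|+|\dot\Delta|/\gamma\big),$$

where

$$r(t)=\big[F(t-\tau)-(W*F)(t)\big]^+=u(t)-U(t).$$

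Choose any threshold $M>0$. From $t=\tau$ on, apply the following protocol.

1. Use the one-sided law until the end of a lap with $I_k>M\rho_k$.
2. Use the linear law for three laps. If $\Delta\le0$ and $\Delta+\dot\Delta/\gamma\le0$ throughout the third, keep the linear law forever. Otherwise double $M$ and return to step 1.

We call step 2 a *trial*. The protocol uses only the measured motion and the force already applied.

**Theorem 2 (main result).** *Suppose that an $(n,m)$-orbit exists and the gains satisfy Eq. (7). For every initial condition, the protocol switches finitely many times, and there is an $(n,m)$-orbit $x_\infty$ such that*

$$x-x_\infty\to0,\qquad\dot x-\dot x_\infty\to0,\qquad F\to0,\qquad\int_0^\infty|F|\,dt<\infty.$$

*If $x_\infty$ is nondegenerate, the convergence is exponential. If no $(n,m)$-orbit exists, no bounded force that tends to zero gives the mean velocity $v$, from any initial condition.*

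*Proof.* The last statement is Proposition 1(a).

For the rest, we apply Eq. (11) to $y_1=y$ and $y_2=y(\cdot-\tau)$. Then

$$z=\Delta,\qquad e(t)=u(t)-u(t-\tau),\qquad U(t)-U(t-\tau)=\mathcal L\Delta.$$

For a signal $g$, write $g_k(s)=g(k\tau+s)$ for its restriction to $J_k$, and $\|g_k\|$ for its $L^1$ norm. Constants $C$ may depend on the solution, but not on $k$.

*Step 1. There are finitely many trials.* Let a trial begin at $t_0$, the end of $J_k$. During the trial,

$$e=\mathcal L\Delta-\tilde r,$$

where $\tilde r(t)=r(t-\tau)$ on $[t_0,t_0+\tau)$ and $\tilde r=0$ afterwards.

Fix the coefficients $\alpha$ and $\mathcal L$ at their values along the actual solution. By linearity, $(\Delta,p)=(z_1,p_1)-(z_2,p_2)$. The first pair has the actual history at $t_0$ and input $\mathcal Lz_1$. The second has zero history and input $\mathcal Lz_2+\tilde r$.

The Lemma gives $z_1,p_1\le\rho_ke^{9\beta\tau}$ during the trial. Applied to $(-z_2,-p_2)$, it gives $z_2,p_2\ge0$. Hence $\dot p_2\ge-\gamma p_2+\tilde r/\gamma$, and for $t\ge t_0+\tau$,

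$$p_2(t)\ge\frac{I_k}\gamma e^{-\gamma(t-t_0)},\qquad z_2(t)\ge I_k\,(t-t_0-\tau)\,e^{-\gamma(t-t_0)}.$$

Equation (7) implies $\gamma\tau\ge2\beta\tau\coth\beta\tau\ge2$. So on the third lap, both $z_2$ and $p_2$ are at least $(I_k/\gamma)e^{-3\gamma\tau}$. The trial therefore succeeds whenever

$$M\ge M_*=\gamma\,e^{3(\gamma+3\beta)\tau}.$$

Each failure doubles $M$, so there are finitely many failures. One of two cases results.

- **Case A.** The one-sided law is used forever, and $I_k\le M\rho_k$ for all large $k$, with a fixed $M$.
- **Case B.** A trial succeeds, and the linear law is used forever.

From now on, $k$ is large enough that the final law is in force.

*Step 2. The sequence $u_k$ is monotone and bounded.* In case A, $u_k\ge u_{k-1}$ by the one-sided law. For an upper bound, compare $y$ with $y_*+j$, where $y_*$ is an orbit. Put

$$\bar z=y-y_*-j,\qquad\bar p=\bar z+\dot{\bar z}/\gamma,\qquad\bar e=u[y]-u[y_*+j].$$

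Since $u[y_*+j]=u[y_*]+jK\kappa$, a large integer $j$ makes all three nonpositive on a given lap. On the next lap,

$$\bar e(t)=\max\{\mathcal L\bar z(t),\,\bar e(t-\tau)\}\le\Lambda\max_{[t-\tau,t]}\bar z^+.$$

The Lemma gives $\bar z,\bar p\le0$ on that lap, and then $\bar e\le0$. By induction, $u$ is bounded above.

In case B, the successful trial ends with $\Delta\le0$ on a full lap and $p\le0$. Afterwards $e=\mathcal L\Delta$. The Lemma gives $\Delta\le0$ forever, so $e\le0$ and $u_k$ decreases. It is bounded by the proof of Theorem 1.

In both cases $e$ eventually has one sign, and $\sum_k\|e_k\|<\infty$.

*Step 3. The motion converges.* Part (ii) of the Lemma gives

$$\int_t^\infty N\,ds\le C\Big(N(t)+\int_t^\infty|e|\,ds\Big).\tag{14}$$

Hence the numbers $a_k=\|e_k\|+\|N_k\|$ are summable. By Eq. (11), $|\dot N|\le C(N+|e|)$. The supremum of $N$ on a lap is at most its mean plus its total variation, so

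$$\sup_{J_k}\big(N+|\Delta|+|\dot\Delta|\big)\le Ca_k.\tag{15}$$

Since $y_k-y_{k-1}=\Delta_k$, the functions $y_k$ converge in $C^1$ to a $\tau$-periodic function $y_\infty$.

*Step 4. The force vanishes.* We have

$$F-W*F=-K(\dot\Delta+\kappa\Delta)+r,\qquad F(t)-F(t-\tau)=e-K(\dot\Delta+\kappa\Delta).$$

Here $r=0$ in case B, and $\|r_k\|\le M\rho_k\le Ca_k$ in case A. So both left-hand sides have $L^1$ norm at most $Ca_k$ on $J_k$.

Let $\mathcal W$ be convolution with $W$ on the circle of length $\tau$. For $0\le s<\tau$,

$$(W*F)(k\tau+s)=(\mathcal WF_k)(s)+\int_s^\tau W(s')\,(F_{k-1}-F_k)(\tau+s-s')\,ds'.$$

Therefore $\|(1-\mathcal W)F_k\|\le Ca_k$.

The Fourier multiplier of $\mathcal W$ at frequency zero is $w\ge2$. At any other frequency $\omega\in(2\pi/\tau)\mathbb Z$, its imaginary part is

$$-\int_0^\tau W(s)\sin\omega s\,ds=\frac1\omega\int_0^\tau W'(s)(1-\cos\omega s)\,ds\ne0.$$

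So $1-\mathcal W$ is injective on $L^1$. Since $\mathcal W$ is compact, $1-\mathcal W$ has a bounded inverse, and

$$\|F_k\|\le Ca_k.\tag{16}$$

Thus $F$ is integrable. Passing to the limit in the integrated form of Eq. (2) shows that $y_\infty$ is an $(n,m)$-orbit. Moreover, $u_k$ converges in $L^1$ to $u_\infty=u[y_\infty]=U[y_\infty]$.

In case B, $u=U$. In case A, monotonicity and continuity on each lap give $U_k\le u_k\le u_\infty$. In both cases, therefore, $|u-u_\infty|\le|U[y]-U[y_\infty]|$. By Eq. (10) and the definition of $u$,

$$|F(t)|\le C\max_{[t-\tau,t]}\big(|y-y_\infty|+|\dot y-\dot y_\infty|\big)\to0.\tag{17}$$

*Step 5. The rate.* Suppose that $y_\infty$ is nondegenerate, with monodromy matrix $\Phi$. Let $\zeta_k$ be the value of $(y-y_\infty,\dot y-\dot y_\infty)$ at $t=k\tau$. Equations (2), (15) and (16) give

$$\zeta_{k+1}=\Phi\zeta_k+o(|\zeta_k|)+O(a_k),\qquad\zeta_{k+1}-\zeta_k=O(a_k).$$

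Since $\Phi-1$ is invertible, $|\zeta_k|\le Ca_k$ for large $k$. By Gronwall's inequality, the $C^1$ distance between $y_k$ and $y_\infty$ is also at most $Ca_k$. Because $e$ has one sign,

$$\sum_{i>k}\|e_i\|=\|u_\infty-u_k\|\le Ca_k.$$

Put $S_k=\sum_{i\ge k}a_i$. With Eqs. (14) and (15), the last bound gives

$$S_{k+1}\le Ca_k=C(S_k-S_{k+1}).$$

Hence $S_k$ decays geometrically. So do the distance to $y_\infty$ and, by Eq. (17), the force. ∎

We finally apply the result to the ratchet of Ref. [5]. There $b=0.1$, $f=a\cos0.67t$, and

$$V''(x)=\frac{\sin2\pi(x-d)+\sin4\pi(x-d)}{\delta},\qquad d=-0.19,\quad\delta\simeq1.614.$$

The numerator is smaller than 1.77 in absolute value, so we may take $c=1.1$. Since $\tau\ge2\pi/0.67$, the single choice

$$\beta=1.05,\qquad\kappa=1.2,\qquad K=6$$

satisfies Eq. (7) for every amplitude $a$ and every pair $(n,m)$.

At $a=0.083$, Ref. [5] numerically located orbits with mean velocities $0$ and $\pm1/(mT)$ for $m=1,2,3,4$. Given these orbits, Theorem 2 produces each of the nine currents from every initial condition, including the two that were not obtained there. If a trajectory accumulates on both running period-1 orbits, as it does when they lie in one transitive attractor, Proposition 1(b) extends this to every rational multiple of $1/T$ in $[-1/T,1/T]$.

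## V. CONCLUSIONS

We have shown that a rational current of the inertia ratchet can be produced by a vanishing force exactly when a periodic orbit with that current exists. In that case, one explicit delayed feedback produces it from every initial condition, with an integrable force. Neither the sign nor the size of the Floquet multipliers restricts the method. The linear law alone fixes the current globally and, when the orbits are nondegenerate, keeps it exactly fixed under small bounded disturbances.

The method selects the current, and the particular limiting orbit may depend on the initial condition. The force need not be small during the transient, and we give no useful bound on the length of that transient. Tolerance of disturbances is proved for the linear law, while the start-up tests assume exact measurements. We have not determined when the linear law alone makes the force vanish for almost every initial condition.
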